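# Subsuming polygons: the exact worst-case size, and NP-hardness without holes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a polygon with $n$ vertices, $r>0$ reflex vertices and $h\ge0$ holes. Vertices of angle $\pi$ are suppressed. A polygon $P'$ *subsumes* $P$ if it contains $P$, has the same reflex vertices, and has the same number of holes. Replacing $P$ by $P'$ preserves geodesics between points of $P$.

**Previous results.** Aichholzer, Hackl, Korman, Pilz and Vogtenhuber [1] compute a subsuming polygon with $O(r)$ vertices in $O(n)$ time. For simple polygons their bound is $6r+2$ convex vertices, hence $7r+2$ vertices in total. I know of no better bound. They ask for the complexity of finding a smallest subsuming polygon of a simple polygon.

Bahoo et al. [2] prove NP-hardness for polygons with holes and islands. For simple polygons they give a polynomial algorithm when the replacement chains have constant length and lie on the lines of input edges. They leave the unrestricted problem open.

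Gupta and Wenger [6] study the related problem of joining given vertex pairs of a simple polygon by disjoint interior paths with the fewest links in total. They give a constant-factor approximation and ask whether the optimum can be found in polynomial time.

**New results.** We determine the optimal size bound in the theorem of [1], and answer both complexity questions.

**Theorem 1.** In $O(n)$ time one can compute a subsuming polygon with at most
$$4r-6h$$
vertices if the outer boundary of $P$ is not convex, and at most $4r-6h+3$ vertices if it is. Both bounds are best possible for every distribution of the reflex vertices among the boundary components. In particular, for simple polygons the exact bound is $4r$ vertices, of which $3r$ are convex.

**Theorem 2.** Computing a smallest subsuming polygon of a simple polygon is NP-hard.

**Theorem 3.** The disjoint minimum-link paths problem of Gupta and Wenger is NP-hard.

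The reductions are from Partition, so strong NP-hardness is not claimed. Our constructions keep the directions of both edges at each reflex vertex, while our negative results do not assume this.

The upper bound refines the pseudo-triangulation method of [1]. Its count is analogous to the $6n-9$ bound for covering disjoint convex sets [4], which Pocchiola and Vegter [7] connected to pseudo-triangulations.

Throughout, boundaries are oriented with $P$ on the left. A *chain* is a boundary path between consecutive reflex vertices.

## 2. The upper bound

### 2.1 Decomposing the complement

A *corner* of a simple polygon is a vertex of angle less than $\pi$. A *pseudo-triangle* has exactly three corners, joined by three *sides*. Its corner angles and the total turning of its sides sum to $\pi$.

In a simple polygon with $k$ corners, the shortest paths from one corner to all others can be computed in linear time [3, 5]. The paths to two consecutive corners, together with the boundary between those corners, enclose a pseudo-triangle or nothing. We therefore get at most $k-2$ pseudo-triangles and at most $k-3$ diagonals. Paths are subdivided at every vertex they pass through, so general position is not needed.

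Apply this to each hole and to each pocket of the convex hull. Count pocket lids as diagonals too. A pocket containing $j$ reflex vertices of $P$ has $j+2$ corners, so it contributes at most $j$ diagonals.

If the outer boundary is convex, replace it by an enclosing triangle and ignore everything below about the unbounded face. There are then at most $r-3h$ diagonals.

Otherwise, **delete one lid**, leaving at most $r-3h-1$ diagonals. This merges a pseudo-triangle $F_0$ with the unbounded face. The closure of the complement of that face is a simple polygon $G$. Its only reflex vertex is the corner $c$ of $F_0$ opposite the lid.

Let $d$ be an edge of $G$ at $c$, chosen to be a diagonal if possible, and let $p$ be its other end. After a reflection if necessary, $d$ is the last edge of the boundary walk from $c$ to $c$. Normalize its direction to $3\pi$. The edge directions along the walk are nondecreasing from $\varphi$ to $3\pi$, where $\varphi\in(0,\pi)$ is the angle of $F_0$ at $c$.

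For $i=1,2$, let $t_i$ be the vertex where the direction first exceeds $i\pi$. The points $c,t_1,t_2$ split $\partial G$ into paths $S_1,S_2,S_3$.

Choose $\eta>0$ so that $6\eta$ is smaller than every corner angle, including $\varphi$, and all directions on $S_i$ exceed $(i-1)\pi+6\eta$. For a small $\zeta\in(0,\eta/3)$, fixed below, put
$$\tau_i=i\pi+2\eta+(3-i)\zeta\qquad(i=0,1,2,3).$$

### 2.2 The construction

A *cut vertex* is a convex vertex of $P$ that is incident to a diagonal or equals $t_1$ or $t_2$. It is *single* if it has exactly one diagonal and is neither $t_1$ nor $t_2$.

At a single vertex, one of the two exterior angles is at least $\pi$, because the vertex is on the hull or is interior to a shortest path. The other exterior angle is a corner.

Assign a line $\lambda_v$ through $v$ to some of the cut vertices:

- If $v$ is single, turn its diagonal by $\eta$ into its corner.
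- As an exception, if $c$ is single, give $\lambda_c$ direction $\tau_0$. If both $c$ and $p$ are single, give $\lambda_p$ direction $\tau_3$. These are turns by $2\eta+3\zeta$ and $2\eta$.
- If $t_i$ has no diagonal, give $\lambda_{t_i}$ direction $\tau_i$.

Each $\lambda_v$ is tangent to its chain at $v$.

The cut vertices split the chains into *runs*. At each end $v$ of a run, its *end line* is $\lambda_v$ if that is defined, and otherwise the line of the run's own edge at $v$. Replace the run by the path that follows its two end lines to their intersection. A one-edge run with equal end lines is unchanged. The closed region between a run and its replacement is its *ear*, which may be degenerate.

### 2.3 The ears do not collide

**Lemma 4.** Let $T$ be a path from $u$ to $w$ with no right turns. Take lines through $u$ and $w$ with directions $\theta<\theta'<\theta+\pi$, such that all edge directions of $T$ lie in $(\theta,\theta')$. Let $E_T$ be the region between $T$ and these lines.

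Suppose that some disjoint runs on $T$ have all their end directions in $[\theta,\theta']$. Then their ears are disjoint, lie in $E_T$, and meet $T$ only in their own runs. An ear meets the line through $u$ only if its run starts at $u$, and then only in $u$ unless its initial direction is $\theta$. The same holds at $w$.

*Proof.* Choose coordinates in which all directions in $[\theta,\theta']$ point to the right. Then $T$ is the graph of a convex function. It lies strictly above the first line except at $u$, and strictly above the second except at $w$.

Each ear lies below its run, within the run's vertical strip. Its new segments have slopes between those of the two lines. So moving forward along them never decreases the height above the first line, and moving backward never decreases the height above the second. All claims follow. ∎

**Bounded faces.** First take $\zeta=0$. At each corner $v$ of a pseudo-triangle $F$, draw $\lambda_v$ if $v$ is single, and the bisector otherwise. This line makes an angle of at least $\eta$ with both sides at $v$. By the angle sum, it strictly separates these sides away from $v$.

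Lemma 4 applies to each side $T$ with its two corner lines. Indeed, every end line of a run on $T$ is one of the following:

- the line of an edge of $T$;
- a corner line;
- a diagonal of $T$ turned by $\eta$;
- the exceptional line $\lambda_c$.

In the last case, $d$ is the last edge of $T$ and $p$ is its corner. The corner line at $p$ is turned from $d$ by at least $2\eta$, as required.

The three regions $E_T$ lie in $F$ and are pairwise weakly separated by the corner lines. Hence each ear meets $\partial F$ only in its run. Ears on different sides can meet only if both runs end at their common corner. That corner is then a reflex vertex of $P$, and the ears meet only there.

Making $\zeta$ positive changes at most one ear in a bounded face, namely the ear of the run ending at $c$. This ear was strictly separated from the corner line at $p$. All conclusions therefore persist for sufficiently small $\zeta$. Fix such a value.

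**The unbounded face.** Lemma 4 applies to $S_i$ with directions $\tau_{i-1},\tau_i$. These differ by $\pi-\zeta$, and all edge directions of $S_i$ lie between them with a margin of at least $\eta$.

The four lines form a closed quadrilateral $D$ with three left turns and a right turn at $c$. Such a quadrilateral is simple. As oriented curves,
$$\partial D=\partial G+\partial E_{S_1}+\partial E_{S_2}+\partial E_{S_3}.$$
Comparing winding numbers shows that these four regions tile $D$. Thus $E_{S_i}$ meets $G$ only in $S_i$, and the regions $E_{S_i}$ meet one another only at $c,t_1,t_2$.

Altogether, every ear meets $P$ only in its run, and two ears meet only at common endpoints of consecutive runs. So the new boundary curves are simple and disjoint. All new turns are left turns, and the reflex angles are unchanged. The new polygon subsumes $P$.

### 2.4 Counting

There is at most one convex vertex per run, plus one for each cut vertex without an assigned line. Start from the $r$ chains. A cut vertex adds one to this count if it has an assigned line, and two otherwise. This is at most its number of diagonals, except for a possible extra one at each of $t_1,t_2$.

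The number of convex vertices is therefore at most
$$r+2(r-3h-1)+2=3r-6h.$$
With a convex outer boundary it is at most $r+2(r-3h)+3$.

The hull, the decomposition, $\eta$, $\zeta$ and the replacements take $O(n)$ time on a real RAM. This proves the upper bounds in Theorem 1.

## 3. The lower bound

Fix $k\ge3$ and a small $\varepsilon>0$. On $[0,k-1]$, let $u$ be the piecewise linear interpolant of $x^2$ at the integers. Let $g$ be piecewise linear with
$$g(0)=g(k-1)=0,\qquad g(j)=1,\quad g(j\pm\tfrac13)=\varepsilon\quad(1\le j\le k-2).$$
The polygon $H_k=\{u-g\le y\le u\}$ has $k$ corners: two *tips* at $x=0$ and $x=k-1$, and the *notches* $(j,j^2-1)$.

For $0\le i\le k-2$, call the part of $H_k$ over $[i+\frac13,i+\frac23]$ *gap $i$*. It lies within $\varepsilon$ of the line
$$\ell_i:\ y=(2i+1)x-i(i+1).$$
At an integer $j$ this line has height $j^2-(j-i)(j-i-1)$. So it contains no notch. It contains the left tip only for $i=0$, and the right tip only for $i=k-2$.

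Build $P$ with a prescribed distribution of reflex vertices as follows.

- For a hole with $k$ reflex vertices, use a scaled copy of $H_k$.
- For an outer boundary with $r_0\ge2$ reflex vertices, take $k=r_0+1$ and change $g(0)$ to $\varepsilon$. Cut this cavity out of a large rectangle whose left side lies on $x=0$.
- For $r_0\le1$, use any outer boundary with $r_0$ reflex vertices. Every subsuming outer boundary has at least $r_0+3$ vertices, as required.

Suppose $P'$ subsumes $P$ and has at most $4r$ edges. We count its edges for sufficiently small $\varepsilon$.

No edge joins two reflex vertices of a hole or of the cavity. Such an edge would cross a gap, so its line would tend to some $\ell_i$ as $\varepsilon\to0$. But no $\ell_i$ contains two corners. Thus each of these reflex vertices accounts for two edges of its own.

No vertical segment across a gap is contained in $P'$. There are points outside $P'$ on both sides of it, so $P'$ would have an additional hole. By the pigeonhole principle, each gap therefore contains pieces of two edges of horizontal length at least $1/(12r)$, one with $P'$ above it and one with $P'$ below. Their lines tend to $\ell_i$. Hence different gaps give different edges, and these edges have no reflex endpoint if $\ell_i$ contains no reflex vertex.

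A hole thus has at least $2k+2(k-3)=4k-6$ edges.

The cavity has no left tip, so it meets at least $2(k-1)+2(k-2)=4r_0-2$ edges. The two vertical rays leaving the rectangle along $x=1$ meet two more edges. These are distinct and do not meet the cavity, since otherwise an edge would cross the interior of $P$. So the outer boundary has at least $4r_0$ edges.

Summing over the boundary components completes the proof of Theorem 1. ∎

## 4. NP-hardness

We attach convex *bodies* to the ceiling $y=24$ and floor $y=-24$ of a corridor. Their replacement edges act as two rows of levers. Each gadget has two optimal states, and its state decides which row pays for one number of the Partition instance.

### 4.1 Covers

A body has a *base* on the corridor wall, and the rest of its boundary is a chain. Order the tangents of this chain by direction, from the line of its *first* edge to the line of its *last* edge.

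A *cover* is the intersection of the half-planes containing the body that are bounded by the base line, the first line, the last line, and some additional *free* tangents. Covers may be unbounded unless stated otherwise.

We use two rules for covers with disjoint interiors. All points to which we apply them lie strictly between floor and ceiling.

**(P)** Let $z$ be a point of another cover, strictly inside the first and last half-planes. Suppose $z$ lies on a tangent $\ell$, before $\ell$ touches the body. Then the cover has a free tangent $\le\ell$. If $z$ lies after the contact, the cover has a free tangent $\ge\ell$.

Indeed, the tangents weakly separating $z$ from the body form an interval ending, respectively starting, at $\ell$. The cover must use one of them.

**(V)** Let $\ell<\ell'$ differ in direction by less than $\pi$ and meet at a point $z$ outside the body. If the cover uses no tangent strictly between them, it contains $z$. If, in addition, both lines prolonged beyond $z$ immediately enter the interior of another cover, then the cover uses both $\ell$ and $\ell'$.

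Indeed, $z$ is strictly inside the half-plane of every tangent outside $[\ell,\ell']$. If either line were unused, the cover would contain a short prolongation of the other.

### 4.2 The gadget

Define four ceiling bodies by their chains:

- $A$: $(-116,24),(-116,23),(-11,1),(-9,1),(-54,12),(-114,24)$.
- $R$: $(-59,24),(-23,6),(-19,7),(-19,13),(-20,18),(-32,24)$.
- $M$: $(-6,24),(-9,23),(-12,10),(0,2),(12,10),(9,23),(6,24)$.
- $T$: $(-131,24),(-149,21),(-111,21),(-129,24)$.

The *gadget* consists of $A,R,M$ and their images under reflections in the two axes, ten bodies in all. The four images of $T$ are its *connectors*. A star denotes reflection in the $y$-axis.

The relevant tangents, in increasing order for each body, are these.

| Body | Tangents |
|---|---|
| $A$ | $a:x+5y+6=0$; $\ b_S:x+3y+6=0$; $\ b_L:x+4y+5=0$ |
| $R$ | $c_S:x-y+26=0$; $\ c_L:5x+y+82=0$ |
| $M$ | $d_S:x=-12$; $\ d_L:x+y+2=0$; $\ m:y=2$; $\ d_L^*$; $\ d_S^*$ |

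The upper half has two distinguished states, each symmetric in the $y$-axis. The lower half has the reflected states.

| State | Body | Free tangents | Cover vertices off the base |
|---|---|---|---|
| long | $A$ | $a,b_L$ | $(-116,22),(-1,-1),(-49,11)$ |
| long | $R$ | $c_L$ | $(-17,3),(-20,18)$ |
| long | $M$ | $d_L,d_L^*$ | $(\pm21,19),(0,-2)$ |
| short | $A$ | $a,b_S$ | $(-116,22),(-6,0),(-24,6)$ |
| short | $R$ | $c_S$ | $(-21,5),(-12,14)$ |
| short | $M$ | $d_S,m,d_S^*$ | $(\pm12,22),(\pm12,2)$ |

A *standard configuration* has one half long and the other short. It uses 17 free tangents.

Substituting the vertices into the displayed lines shows that these covers and the connectors have disjoint interiors. Up to reflection, their only contacts are the following. Each is a vertex lying in the relative interior of an edge.

- **Both states:** $(-111,21)$ of $T$ on $a$.
- **Long:** $(-1,-1)$ of $A$ on $d_L$; $(-17,3)$ of $R$ on $b_L$; $(-20,18)$ of $R$ on $d_L$; and $(0,-2)$ of $M$ on the other half's $m$.
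- **Short:** $(-6,0)$ of $A$ on the other half's $a$; $(-21,5)$ of $R$ on $b_S$; $(-12,14)$ of $R$ on $d_S$; and $(-12,2)$ of $M$ on $b_S$.

**Lemma 5.** Suppose covers of the ten bodies have interiors disjoint from one another and from the connectors. Then they use at least 17 free tangents. Equality holds only in the two standard configurations.

*Proof.* By (P) at $(-111,21)$, the cover of $A$ has a free tangent $\le a$. It also has one $>a$. Otherwise it contains the ray from $(-50,10)$ in direction $(5,-1)$, which enters the diagonally opposite copy of $A$.

The cover of $R$ needs a free tangent, or it contains the vertex $(0,2)$ of $M$ in its interior.

By (P) at $(\pm20,18)$, the cover of $M$ has free tangents $\le d_L$ and $\ge d_L^*$. If it has only these two, it contains $(0,-2)$, and so has the origin in its interior. This cannot hold for both copies of $M$. The total is therefore at least $4\cdot2+4+5=17$.

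Suppose equality holds. Each $A$ then has two free tangents and each $R$ has one. We describe each half in upper-half coordinates.

*The half where $M$ has two.* By (V) at $(0,-2)$, against the opposite body $M$, its tangents are $d_L,d_L^*$.

The tangent of $R$ is $\ge c_L$. Otherwise its last edge extends past $(-20,18)$ into the cover of $M$. Thus the cover of $R$ contains $(-17,3)$, and (P) gives $A$ a free tangent $\ge b_L$.

Now (V) at $(-1,-1)$ forces $a,b_L$, and (V) at $(-17,3)$ forces $c_L$. This half is long.

*The half where $M$ has three.* Apply (V) at $(-6,0)$ against the long half. Since $A$ has a free tangent $\le a$, both its free tangents are $\le b_S$. Its cover therefore contains the triangle $(-9,1),(-24,6),(-54,12)$.

By (V) at $(-21,5)$, the tangent of $R$ is $\le c_S$, so its cover contains $(-12,14)$. Then (P) gives $M$ a free tangent $\le d_S$, and (V) at $(-12,2)$ gives one in $(d_S,m]$. Symmetrically, $M$ has one $\ge d_S^*$ and one in $[m,d_S^*)$.

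There are only three, so the middle one is $m$. By (V), the others are $d_S,d_S^*$.

Finally, (V) at $(-12,14)$ forces $c_S$. Then (P) at $(-21,5)$ forces $b_S$, and (V) at $(-6,0)$ forces $a$. This half is short. ∎

### 4.3 The instance

Let $s_1,\dots,s_N$ be positive integers with sum $s$. Partition asks whether some subset has sum $s/2$, and is NP-hard [8]. For a sufficiently large absolute integer constant $K$, set
$$\delta=(Ks)^{-2},\qquad \varepsilon=(Ks)^{-3},\qquad \sigma_i=3\varepsilon s_i,\qquad B=3\varepsilon s+\varepsilon .$$
Then $\varepsilon s=\delta/K$ and $N\delta^2\le\varepsilon/K$. All $O(\cdot)$ constants below are independent of $K$ and of the instance.

The corridor is $[0,260(N+1)]\times[-24,24]$. Centre gadget $i$ at $(260i,0)$, so that consecutive gadgets share two connectors. There are $12N+2$ bodies. Perturb them as follows, using local coordinates and treating reflected copies alike.

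1. In each $R$ of gadget $i$, move $(-19,13)$ to $(-19,13+3\sigma_i)$. Slide $(-20,18)$ along the last line to height $18+\delta$.
2. In each shared connector, slide the two vertices at height 21 along the first and last lines to height $21+\delta$. Keep $(-130,21)$ as a new vertex.
3. The end connectors remain trapezoids with the same first and last lines. Put their horizontal edges at height $21+20B$ at the left end, and at height 21 at the right end.

The bodies remain convex and disjoint, and their coordinates have polynomial bit length.

**Proposition 6.**

(a) If the bodies have bounded covers with disjoint interiors and at most $19N+2$ free tangents in total, then the Partition instance is solvable.

(b) If it is solvable, such covers exist that are pairwise disjoint and meet the corridor boundary only in their bases.

### 4.4 First-order contact conditions

Near a standard configuration, the free tangents of $A$ and $M$ have the forms
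$$
\begin{aligned}
a&:\ x+5y+6+\alpha(y-1)=0, & m&:\ y=2+\mu x,\\
b_L&:\ x+4y+5+\beta(y-1)=0, & d_L&:\ x+y+2+\gamma(y-10)=0,\\
b_S&:\ x+3y+6+\beta(y-1)=0, & d_S&:\ x+12+\gamma(y-10)=0.
\end{aligned}
$$
Each quadrant has its own parameters, defined by reflecting it to the upper left. A star denotes the other quadrant of the same half, so $\mu^*=-\mu$. A bar denotes the vertically opposite quadrant.

If the parameters are at most $\rho$ in absolute value, then **all formulas in this subsection hold up to $O(\rho^2+\delta^2)$**. Solving the line equations gives
$$
\begin{aligned}
a\cap b_L&=(-1-8\alpha+10\beta,\ -1+2\alpha-2\beta),\\
a\cap b_S&=(-6-\tfrac32\alpha+\tfrac52\beta,\ \tfrac12\alpha-\tfrac12\beta),\\
d_S\cap m&=(-12+8\gamma,\ 2-12\mu).
\end{aligned}
$$
The point $d_L\cap d_L^*$ has height $-2+6(\gamma+\gamma^*)$.

The first and last lines of $R$ are $x+2y=-11$ and $x+2y=16$. They cross $b_L,d_L$ at heights $3-\beta$ and $18+8\gamma$. They cross $b_S,d_S$ at heights $5-4\beta$ and $14+2\gamma$. The last line of $T$ crosses $a$ at height $21+20\alpha$.

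For $R$ or a shared connector, the ends of the single free edge cannot pass these crossing points. So the body's *pivot* must lie on the base side of the segment joining them. The pivot is $(-19,13+3\sigma_i)$ for a long $R$, $(-19,7)$ for a short $R$, and $(-130,21)$ for a connector.

Substitution now gives the contact conditions. In a long half they are
$$8\beta\le6\alpha+11\gamma,\qquad 16\gamma\le\beta-\sigma_i,\qquad \gamma+\gamma^*\ge0. \tag{1}$$
In a short half they are
$$5\beta\le4\alpha+\bar\alpha,\qquad \gamma\le7\beta,\qquad 36\mu\le8\gamma+\beta. \tag{2}$$
In each line the three conditions come from $A$, $R$ and $M$ respectively, and their starred versions hold too. Along each row, the connectors give
$$\alpha_1\le B,\qquad \alpha_i^*+\alpha_{i+1}\le0\quad(1\le i<N),\qquad \alpha_N^*\le0. \tag{3}$$

### 4.5 Proof of Proposition 6(a)

**Each gadget is close to standard.** Fix a small absolute constant $\rho_0>0$. We claim that, for small enough $\delta$, a perturbed gadget using at most 17 free tangents uses exactly 17, with directions within $\rho_0$ of a standard configuration.

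Otherwise take counterexamples with $\delta\to0$. Pass to a subsequence on which the number of tangents of each body is constant and all directions converge. The limit covers have interiors disjoint from one another and from the connectors, because a point strictly inside finitely many limit half-planes is eventually inside the approximating ones. This contradicts Lemma 5. The threshold for $\delta$ concerns a single gadget, so it is absolute.

Each of the $2N+2$ connectors needs a free tangent for its cover to be bounded. Hence every connector has exactly one, every gadget has exactly 17, and (1)–(3) apply.

**The errors are $O(\delta^2)$.** Eliminating $\beta$ from (1) and $\gamma$ from (2) gives
$$117\gamma\le6\alpha-8\sigma_i\quad\text{(long)},\qquad 36\mu\le57\beta\quad\text{(short)}. \tag{4}$$

Let $\rho$ be the largest absolute value of a parameter in one gadget, and put $\Delta=\delta+\rho^2$. The connector bodies themselves force every $\alpha\le O(\Delta)$. Then (1), (2) and (4) bound all parameters above by $O(\Delta)$.

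In the long half, $\gamma+\gamma^*\ge0$ now bounds $\gamma$ below by $-O(\Delta)$, and (1) does the same for $\beta$ and $\alpha$. In the short half, $\mu^*=-\mu$ bounds $\mu$ below, and (4) and (2) then bound $\beta,\gamma,\alpha$ below.

Thus $\rho=O(\delta+\rho^2)$. With $\rho_0$ small enough, this gives $\rho=O(\delta)$.

**Extracting a partition.** Put $X=\alpha+\alpha^*$ in each half. Add (4) to its starred version, and use (1) and (2). Up to $O(\delta^2)$, we get
$$X\ge8\varepsilon s_i\ \text{ in a long half},\qquad 4X+\bar X\ge0\ \text{ in a short half}.$$
The half opposite a long half is short. So in a long half
$$4X+\bar X=\tfrac{15}4X+\tfrac14(4\bar X+X)\ge30\varepsilon s_i-O(\delta^2).$$

By (3), the sum of $X$ along either row is at most $B+O(N\delta^2)$. Let $I$ index the gadgets whose upper half is long. Summing $4X+\bar X$ along the upper row yields
$$30\varepsilon\sum_{i\in I}s_i\le5B+O(N\delta^2)=15\varepsilon s+5\varepsilon+O(\varepsilon/K).$$
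For large $K$, integrality gives $2\sum_{i\in I}s_i\le s$. The lower row gives the same bound for the complement of $I$. Thus $I$ solves Partition. ∎

### 4.6 Proof of Proposition 6(b)

Given a solution $I$, make the upper half long for $i\in I$ and the lower half long otherwise. Put $\omega=\varepsilon/(3N)$. In each row set
$$X_i=\begin{cases}8\varepsilon s_i+\omega&\text{in a long half},\\-2\varepsilon s_i+\omega&\text{in a short half}.\end{cases}$$
These values sum to $3\varepsilon s+N\omega$. Define
$$\alpha_1=3\varepsilon s+2N\omega,\qquad \alpha_i^*=X_i-\alpha_i,\qquad \alpha_{i+1}=-\alpha_i^*-\omega .$$
Then $\alpha_N^*=-\omega$. In the quadrants of a long half take
$$\gamma=\frac{6\alpha-8\sigma_i-2\omega}{117},\qquad \beta=16\gamma+\sigma_i+\frac\omega8 .$$
In those of a short half take
$$\beta=\frac{4\alpha+\bar\alpha-\omega}5,\qquad \gamma=7\beta-\omega,\qquad \mu=\frac{57(\beta-\beta^*)}{72}.$$

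We have $\gamma+\gamma^*=2\omega/117$ in a long half and $\beta+\beta^*=3\omega/5$ in a short half. Substitution shows that every inequality in (1)–(3) has slack at least
$$\omega/100\ge K\delta^2/300.$$
All parameters are $O(\varepsilon s)=O(\delta/K)$. For large $K$ the slack therefore exceeds the $O(\delta^2)$ errors, and the exact contact conditions hold strictly.

For each $R$ and each shared connector, choose the line through the pivot parallel to the segment joining its two crossing points. Its direction differs from the unperturbed one by $O(\delta/K)$. This line is a tangent, because the neighbouring vertices that lay on the unperturbed line were withdrawn by an amount proportional to $\delta$. The free edge ends strictly before both crossing points. Each end connector is its own cover.

Every contact of the standard configurations has now opened. All other pairs of covers, and the cover vertices and the corridor walls, had constant positive clearance, which persists. The covers use $17N+(2N+2)$ free tangents. ∎

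### 4.7 Proofs of Theorems 2 and 3

We first convert paths into covers. Suppose a simple path with $e$ edges joins the base corners of a body and, together with the base, encloses the body.

For each edge, choose a supporting half-plane of the body whose interior misses that edge. For the first and last edges, these half-planes pass through the base corners. They are therefore implied by the base, first and last half-planes. The remaining choices give a cover with at most $e-2$ free tangents. Its interior is connected and misses both the path and the base, so the cover lies in the enclosed region.

**Proof of Theorem 3.** Remove the bodies from the corridor. The result is a simple polygon. Take the two base corners of each body as a terminal pair, and allow
$$(19N+2)+2(12N+2)=43N+6$$
links.

Disjoint interior paths may be assumed simple, and they enclose disjoint regions. A solution within the budget thus gives covers as in Proposition 6(a). Conversely, the covers of Proposition 6(b) give the required paths after their vertices off the bases are pushed slightly outward. ∎

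**Proof of Theorem 2.** Surround the top, right and bottom of the corridor by a rectangular C-shaped frame. The frame has six consecutive convex vertices. Put a shallow reflex dent in each of the five edges between them.

Let $P$ be the union of the frame and the bodies. This is a simple polygon, and all base corners are reflex. We claim that $P$ has a subsuming polygon with at most
$$(19N+2)+(12N+2)+6=31N+10$$
convex vertices exactly when the Partition instance is solvable.

If it is solvable, attach the covers of Proposition 6(b) to the frame.

Conversely, let $P'$ be such a polygon. Since $P\subseteq P'$ are topological discs, their common reflex vertices occur in the same cyclic order, so their chains correspond. Each of the six frame chains with a convex vertex still needs one, because the segment joining its ends enters the interior of $P$.

The bases are chords of $P'$ and cut off disjoint pieces, one containing each body. Converting their boundary paths into covers gives bounded covers with disjoint interiors and at most $19N+2$ free tangents. Proposition 6(a) completes the proof. ∎

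## References

1. O. Aichholzer, T. Hackl, M. Korman, A. Pilz, B. Vogtenhuber. Geodesic-preserving polygon simplification. arXiv:1309.3858, 2013.
2. Y. Bahoo, S. Durocher, J. M. Keil, D. Mondal, S. Mehrabi, S. Mehrpour. Polygon simplification by minimizing convex corners. COCOON 2016; arXiv:1812.05656.
3. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.* 6 (1991), 485–524.
4. H. Edelsbrunner, A. Robison, X. Shen. Covering convex sets with non-overlapping polygons. *Discrete Math.* 81 (1990), 153–164.
5. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2 (1987), 209–233.
6. H. Gupta, R. Wenger. Constructing pairwise disjoint paths with few links. WADS 1997.
7. M. Pocchiola, G. Vegter. On polygonal covers. *Contemp. Math.* 223 (1999), 257–268.
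8. R. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972, 85–103.
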